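\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\smin}{\sigma_{\min}}
\newenvironment{pf}[1]{\par\medbreak\noindent\textbf{Proof of #1.} }{\hfill$\square$\par\medbreak}

\begin{document}
\title{The exact rate of mixing of random billiards driven by thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the random billiards of Khanin and Yarmola, whose scatterers thermalize the tangential velocity of a particle and reflect its normal velocity. We allow any dimension $d\ge2$, positively curved scatterers of any shape, and any continuous positive temperature profile. For tables with bounded horizon we prove that there is a unique steady state, and that the total variation distance to it from any initial state is asymptotic to $Kt^{-d}$, with a constant $K>0$ that does not depend on the state. For a large class of initial distributions we identify the deviation from the steady state up to an error $O(t^{-d-1}\log^3t)$. This gives the exact mixing rate. Even for planar disks, only lower bounds were previously known.
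\end{abstract}

\section{Introduction}

A particle that exchanges energy only at the walls of its container cannot forget its state while it is in flight. Mechanical systems driven by heat reservoirs therefore tend to relax slowly, at a rate set by their slowest particles. Out of equilibrium this rate is hard to compute, because the steady state is not explicit and one does not know how many slow particles it contains.

Khanin and Yarmola \cite{KY} introduced a simple system of this kind. Particles travel among disks on a two-dimensional torus with bounded horizon. A collision reverses the normal velocity and replaces the tangential velocity by a Gaussian variable at the temperature of the disk. They proved that the chain of collisions is geometrically ergodic, and left the extension to general convex scatterers and to three dimensions for future work. Yarmola \cite{Y} showed that in continuous time the steady state is unique, mixing and attracts every initial distribution. She bounded the steady-state mass of the particles that fly freely for time $t$ between $ct^{-2}$ and $C_\gamma t^{-\gamma}$, for every $\gamma<2$. For initial distributions with an excess of slow particles, she deduced a lower bound of order $t^{-2}$ on the distance to the steady state, along a sequence of times. To our knowledge no upper bound on that distance has been proved since.

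More is known when the wall randomizes the whole velocity. For diffuse reflection, work of Aoki and Golse \cite{AG} was followed by the bound $O(t^{-d})$ of Kuo, Liu and Tsai \cite{KLT} in symmetric domains, and by nearly as strong bounds in general domains \cite{BF,B1}; see also \cite{LM}. The closest result is due to Bernou \cite{B2}, who obtains $O(t^{-d+\epsilon})$, for $d=2,3$, under the Cercignani--Lampis boundary condition with variable temperature. His proof needs a positive normal accommodation coefficient. The present model is the excluded case in which that coefficient is zero. The estimates in these papers are upper bounds, and do not identify the leading term.

Here we find the leading term, in all dimensions and for general dispersing scatterers. In words, the distance to the steady state at time $t$ is the initial discrepancy among the particles that have not yet collided, up to an error smaller by almost a full power of $t$. Section \ref{s:results} contains the model and the statements, and Section \ref{s:proof} the proof. In \ref{s:chain} we study the chain of collisions. The main geometric estimate is that a collision with normal speed $u$ is followed by one with normal speed below $\epsilon$ with probability at most $C\epsilon^2/u$. We construct the steady state in \ref{s:exist}. In \ref{s:slow} the same estimate shows that its density has a limit at zero velocity. Convergence is proved in \ref{s:mix} and the expansion in \ref{s:rate}.

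Several ingredients are borrowed. The form of the Lyapunov function comes from \cite{KY}, although we verify its properties by different arguments. The suspension construction, the sets $B_t$, and the use of closed paths to adjust travel times appear in \cite{Y}. We use the splitting method of \cite{AN,N} and the classical coupling of renewal processes \cite{A,L}; coupling was applied to collisionless gases in \cite{BF}. That the leading term should be an integrated tail of return times is familiar from renewal theory and its operator version \cite{S,G,MT}.

\section{Settings and Results}\label{s:results}

Let $d\ge2$, and let $\Gamma$ be the torus $\mathbb T^d$ with the interiors of finitely many scatterers removed. Lifted to $\mathbb R^d$, the scatterers are pairwise disjoint compact convex bodies with $C^2$ boundaries and positive principal curvatures. We assume bounded horizon, so that every flight between two scatterers has length in some interval $[\smin,\smax]\subset(0,\infty)$. Such tables exist in every dimension \cite{HZ}. Let $n(x)$ be the unit normal at $x\in\partial\Gamma$ pointing into $\Gamma$, and let the inverse temperature $\beta:\partial\Gamma\to(0,\infty)$ be continuous.

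A particle moves with constant velocity until it reaches a point $x\in\partial\Gamma$. If it arrives with normal speed $u=|v\cdot n(x)|$, it leaves with velocity $un(x)+w$, where $w\in n(x)^\perp$ is drawn afresh with density
\[
M_x(w)=(\beta(x)/\pi)^{(d-1)/2}e^{-\beta(x)|w|^2}.
\]
The model of \cite{KY,Y} is the case of planar disks with $\beta$ constant on each disk.

The phase space $\Omega$ consists of the states $z=(x,v)$ with $x\in\Gamma$, $v\ne0$, and $v\cdot n(x)>0$ if $x\in\partial\Gamma$, whose next collision is not tangential. The last condition removes a Lebesgue null set, which is almost surely never entered (Lemma \ref{l:graze}). The energy after $k$ collisions is almost surely $O(k)$, so collision times do not accumulate. We obtain a right-continuous Markov process $\Phi_t$ on $\Omega$, with transition kernel $\cP^t$. For a finite signed measure we write $\|\xi\|=\sup_B|\xi(B)|$.

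For $z=(x,v)$ let $\sigma(z)$ be the distance to the next collision, $\theta(z)=\sigma(z)/|v|$ the time until it, and $\hat u(z)$ the normal speed at it. Let $x^-(z)\in\partial\Gamma$ be the point where the flight through $z$ begins. Both $\sigma$ and $x^-$ depend on $v$ only through its direction. Put
\[
B_t=\{z:\theta(z)>t\},\qquad \cP_0^t(z,\cdot)=\mathbf 1_{B_t}(z)\,\delta_{(x+tv,v)} .
\]
Thus $\cP^t_0$ is the collision-free part of $\cP^t$.

\begin{definition}
A finite positive measure $\lambda$ on $\Omega$ is called regular, with constant $\Lambda$, if for all $t\ge0$ and $0<\epsilon\le\frac12$,
\[
\lambda(t<\theta\le t+1)\le\frac{\Lambda}{(1+t)^{d+1}},\qquad
\lambda(\hat u\le\epsilon)\le\Lambda\epsilon^2\log\frac1\epsilon,\qquad
\int\hat u^{4d+6}\,d\lambda\le\Lambda .
\]
\end{definition}

Every point mass is regular. So is every measure with density at most $C(1+|v|)^{-5d-7}$. Indeed, if $x'$ and $w'$ are the position and tangential velocity on arrival at the next collision, then $dx\,dv=\hat u\,dx'\,d\hat u\,dw'\,d\theta$ with $\theta\le\smax/|v|$, and the three bounds follow by integration.

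\begin{theorem}\label{main}
Let $\varepsilon_t=t^{-d-1}\log^3t$ for $t\ge2$.
\begin{enumerate}
\item[(a)] The process has a unique invariant probability measure $\nu$. It is absolutely continuous and regular, and $\|\lambda\cP^t-\nu\|\to0$ for every initial distribution $\lambda$.
\item[(b)] There is a function $h\ge0$ on $\partial\Gamma$, with $0<\int h<\infty$, such that the density $f$ of $\nu$ satisfies
\begin{equation}\label{e:profile}
\int_{|v|\le\epsilon}|f(z)-h(x^-(z))|\,dz=o(\epsilon^d)\qquad(\epsilon\to0).
\end{equation}
Consequently
\[
\lim_{t\to\infty}t^d\nu(B_t)=K:=\frac1d\int_\Gamma\int_{S^{d-1}}h(x^-(x,\omega))\,\sigma(x,\omega)^d\,d\omega\,dx\in(0,\infty).
\]
\item[(c)] Let $\Delta_t(\lambda)=\sup_{A\subset B_t}|\lambda(A)-\nu(A)|$. Every initial distribution satisfies $\|\lambda\cP^t-\nu\|\ge\Delta_t(\lambda)$ for all $t$. If $\lambda$ is regular, then
\begin{align*}
\lambda\cP^t-\nu&=(\lambda-\nu)\cP_0^t-\big(\lambda(B_t)-\nu(B_t)\big)\nu+O(\varepsilon_t)\quad\text{in norm},\\
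\|\lambda\cP^t-\nu\|&=\Delta_t(\lambda)+O(\varepsilon_t)=O(t^{-d}).
\end{align*}
\item[(d)] Let $\alpha_t(A)=\sup_B\big|\int_A\cP^t(z,B)\,d\nu-\nu(A)\nu(B)\big|$. Uniformly over Borel sets $A$,
\[
\alpha_t(A)=\max\big\{\nu(A^c)\,\nu(A\cap B_t),\ \nu(A)\,\nu(A^c\cap B_t)\big\}+O(\varepsilon_t).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The following limits hold.
\begin{enumerate}
\item[(i)] For every $z\in\Omega$, $t^d\|\cP^t(z,\cdot)-\nu\|\to K$.
\item[(ii)] $t^d\sup_A\alpha_t(A)\to K$, and $\liminf t^d\alpha_t(A)\ge K\nu(A)\nu(A^c)$ for every $A$.
\item[(iii)] Suppose $\lambda$ has a density $f_0\le C(1+|v|)^{-5d-7}$ that is continuous in $v$ at $v=0$. Then
\[
t^d\|\lambda\cP^t-\nu\|\to\max_\pm\frac1d\int_\Gamma\int_{S^{d-1}}\big(f_0(x,0)-h(x^-(x,\omega))\big)^\pm\sigma(x,\omega)^d\,d\omega\,dx .
\]
If $\beta$ is constant, then $h=(\beta/\pi)^{d/2}/|\Gamma|$. For a spatially uniform Maxwellian $\lambda$ at inverse temperature $\beta_0$, the limit is then $K|(\beta_0/\beta)^{d/2}-1|$.
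\item[(iv)] For $N$ independent particles started at $z$, and $s>0$,
\[
\lim_{N\to\infty}\big\|\cP^{sN^{1/d}}(z,\cdot)^{\otimes N}-\nu^{\otimes N}\big\|=1-e^{-K/s^d}.
\]
\end{enumerate}
\end{corollary}

For the distributions considered in \cite{Y}, which satisfy $\lambda\ge(1+c)\nu$ on some $B_{t_0}$, parts (b) and (c) give $\liminf t^d\|\lambda\cP^t-\nu\|\ge cK$, with no passage to a subsequence. We do not obtain a closed formula for $h$ out of equilibrium, nor a rate in \eqref{e:profile}.

\section{Proof of Theorem \ref{main}}\label{s:proof}

Part (a) is proved in \ref{s:exist} and \ref{s:mix}, part (b) in \ref{s:slow}, and the remaining statements in \ref{s:rate}. Constants $C,c>0$ depend only on $\Gamma$ and $\beta$ and may change from line to line. Geometric arguments take place in the lift to $\mathbb R^d$.

\subsection{The chain of collisions}\label{s:chain}

Let $Y_k=(X_k,U_k)$ be the position and normal speed at the $k$-th collision. This is a Markov chain on $\overline\Omega=\partial\Gamma\times(0,\infty)$. Let $\tau_k$ be the duration of the flight from $Y_{k-1}$ to $Y_k$, and $S_k=\tau_1+\dots+\tau_k$. Under $\PP_y$, where $y=(x,u)$, the particle leaves $x$ at time $0$ with velocity $un(x)+w$, $w\sim M_x$. The aim of this subsection is the following.

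\begin{proposition}\label{p:regen}
Let $a=\frac12\min\beta$ and $V(x,u)=e^{au^2}+1/u$. Fix $y_*=(x_*,1)\in\overline\Omega$. There are a filtration $(\mathcal F_k)$ for which $(Y_k,S_k)$ is Markov, a stopping time $T\ge1$, and $\rho<1$, such that under every $\PP_y$:
\begin{enumerate}
\item[(i)] $Y_T$ is independent of $S_T$, and its law is the normalized Lebesgue measure $m$ on a fixed relatively compact neighborhood of $y_*$;
\item[(ii)] the law of $S_T$ is absolutely continuous;
\item[(iii)] $\PP_y(T>k)\le CV(y)\rho^k$.
\end{enumerate}
\end{proposition}

It rests on three lemmas.

\begin{lemma}\label{l:graze}
$\PP_{(x,u)}(U_1\le\epsilon)\le C\epsilon^2/u$ for all $(x,u)\in\overline\Omega$ and $\epsilon>0$. Hence $\EE_{(x,u)}U_1^{-p}\le C_pu^{-p/2}$ for $0<p<2$.
\end{lemma}

\begin{lemma}\label{l:drift}
There is $\rho_0<1$ such that $\EE_yV(Y_1)\le\rho_0V(y)+C$ for all $y$.
\end{lemma}

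\begin{lemma}\label{l:minor}
For each $y\in\overline\Omega$ there are $N\ge1$, $\eta>0$, a neighborhood $O$ of $y_*$ and a nonempty open interval $I$ with the following property. For all $\tilde y$ near $y$, the law of $(Y_N,S_N)$ under $\PP_{\tilde y}$ dominates $\eta$ times Lebesgue measure on $O\times I$.
\end{lemma}

\begin{pf}{Proposition \ref{p:regen}, assuming the lemmas}
Take $\rho_1\in(\rho_0,1)$ and a sublevel set $\mathcal K$ of $V$ outside which $\EE_yV(Y_1)\le\rho_1V(y)$. The set $\mathcal K$ is compact. Since $V\ge1$, its hitting time $T_{\mathcal K}$ satisfies $\EE_y\rho_1^{-T_{\mathcal K}}\le V(y)$. Cover $\mathcal K$ by finitely many of the neighborhoods in Lemma \ref{l:minor} and intersect the corresponding sets $O$. This gives $m$ as in (i) and $\eta\in(0,1)$ such that
\[
\PP_y\big((Y_{N(y)},S_{N(y)})\in\cdot\big)\ge\eta\;m\otimes\mathrm{Unif}(I(y)),\qquad y\in\mathcal K,
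\]
where $N(y)$ and $I(y)$ take finitely many values.

Wait until the chain is at some $y\in\mathcal K$, and run it for $N(y)$ more steps. Then toss a coin whose success probability is the density of the right side with respect to the left side, evaluated at the observed endpoint and duration. After a failure, repeat. Let $T$ be the index of the collision at which the first success occurs. Let $\mathcal F_k$ record $Y_0$, the first $k$ flights, and the coins tossed up to collision $k$.

Given the past, each trial succeeds with probability $\eta$, and on success its endpoint and duration have law $m\otimes\mathrm{Unif}(I(y))$. This proves (i) and (ii). The number $G$ of steps between the starts of consecutive trials satisfies $\sup_{\mathcal K}\EE_y\rho_1^{-G}<\infty$. By H\"older's inequality there is $\rho\in(\rho_1,1)$ with $\sup_{\mathcal K}\EE_y[\rho^{-G};\text{failure}]\le1-\eta/2$. Summing over the number of failures gives $\EE_y\rho^{-T}\le CV(y)$, and (iii) follows.
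\end{pf}

\begin{pf}{Lemma \ref{l:graze}}
Only a bounded number of scatterers can be reached from $x$, so we may restrict attention to flights ending on one of them, $D$. Write $n=n(x)$. Let $\mathcal C$ be the closed convex cone of velocities at $x$ that point at $D$, and let $Z=\{w\in n^\perp:un+w\in\mathcal C\}$, a convex set. We show that a nearly tangential arrival forces $w$ to be near $0$ or near the boundary of $Z$.

Since the curvatures are positive, there is $r_0$ such that each scatterer lies in the ball of radius $r_0$ tangent to it at any chosen boundary point. Suppose that $v=un+w$ leads to $x'\in\partial D$ after a distance $\sigma$, at an angle $\varphi$ to the normal, with $|v|\cos\varphi\le\epsilon$. The center of the ball tangent at $x'$ is at distance $l$ from $x$, where $l^2=\sigma^2+r_0^2+2\sigma r_0\cos\varphi$. Seen from $x$, the ball fills a circular cone containing $\mathcal C$. Its half-angle $\psi_0$, and the angle $\psi$ between its axis and $v$, satisfy
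\[
\sin\psi_0=r_0/l,\qquad \sin\psi=\sin\psi_0\sin\varphi,\qquad \tan\psi_0\le C_1:=r_0/\smin .
\]
Hence $\psi_0-\psi\le(1-\sin\varphi)\tan\psi_0\le C_1\cos^2\varphi$. Let $e$ be the inner unit normal to the circular cone along a generator nearest to $v$. Then $e$ has nonnegative inner product with all of $\mathcal C$, and with $r=C_1\epsilon^2/u$,
\[
0\le e\cdot v=|v|\sin(\psi_0-\psi)\le C_1\epsilon^2/|v|=ru/|v| .
\]

Assume $|w|\ge2r$, so that $e\cdot v\le u/2$. The component $e_\parallel$ of $e$ in $n^\perp$ then has length at least $u/(3|v|)$. Otherwise we would have $|e\cdot n|>\sqrt8/3$ and $|e\cdot v|>(\sqrt8-1)u/3>u/2$. Moving $w$ a distance $4r$ in the direction $-e_\parallel$ therefore makes $e\cdot v$ negative. So $w\in Z$, but the ball of radius $4r$ about $w$ is not contained in $Z$.

Let $(e_j)$ be an orthonormal basis of $n^\perp$. By convexity, one of the points $w\pm4\sqrt d\,re_j$ lies outside $Z$. Given the other coordinates, the $j$-th coordinate of $w$ is thus within $4\sqrt d\,r$ of an endpoint of a fixed interval. This has probability at most $Cr$, and so does the event $|w|<2r$. The moment bounds follow by integrating $\min(1,C\epsilon^2/u)$ against $p\epsilon^{-p-1}d\epsilon$.
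\end{pf}

\begin{pf}{Lemma \ref{l:drift}}
By Lemma \ref{l:graze}, $\EE_yU_1^{-1}\le Cu^{-1/2}\le\frac1{2u}+C$. Let $w'$ be the tangential velocity on arrival. Conservation of speed in flight gives
\[
\EE_ye^{aU_1^2}=e^{au^2}Q(x,u),\qquad Q(x,u)=\int e^{a|w|^2-a|w'|^2}M_x(w)\,dw\le2^{(d-1)/2}.
\]
It suffices to bound $\limsup Q(x_k,u_k)$ by a fixed number below $1$ whenever $u_k\to\infty$ and $x_k\to x$. Large $|w|$ contribute uniformly little, so we need only examine $w$ in bounded sets. For these the outgoing direction tends uniformly to $n(x)$.

Let $D$ be the first scatterer, if there is one, whose interior meets the ray from $x$ in direction $n(x)$. Flights that end on other scatterers accumulate at points where this ray is tangent, so $|w'|\to\infty$ along them. If the ray enters $D$ obliquely, the same holds for flights ending on $D$. Hence $Q(x_k,u_k)\to0$ unless the ray enters $D$ orthogonally, at some distance $\sigma\ge\smin$.

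In that case let $\Psi(\tilde x,v)$ be the tangential velocity on arrival at $D$ from $(\tilde x,v)$, ignoring other scatterers. This function is $C^1$ near $(x,n(x))$ and homogeneous of degree one in $v$. A variation $w\perp n(x)$ of the velocity $n(x)$ moves the arrival point by $\sigma w$ and the normal there by $\sigma\mathcal Sw$, to first order. Here $\mathcal S$ is the shape operator of $D$, which is positive definite. So $\partial_v\Psi(x,n(x))w=w+\sigma\mathcal Sw$. Uniformly for bounded $w\perp n(x_k)$ we obtain
\[
\Psi(x_k,u_kn(x_k)+w)=b_k+A_kw+o(1),
\]
where $b_k=u_k\Psi(x_k,n(x_k))$ and the linear maps $A_k$ satisfy $|A_kw|^2\ge(1+c)|w|^2$ for large $k$. Therefore
\[
Q(x_k,u_k)\le\int e^{a|w|^2-a|b_k+A_kw|^2}M_{x_k}(w)\,dw+o(1).
\]
The full exponent $-(\beta(x_k)-a)|w|^2-a|b_k+A_kw|^2$ is nonpositive, and its quadratic part does not depend on $b_k$. Completing the square shows that the integral is largest for $b_k=0$. It is then at most $(1+ac/\max\beta)^{-(d-1)/2}<1$.
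\end{pf}

\begin{pf}{Lemma \ref{l:minor}}
Call a segment $[x,x']$ a \emph{chord} if it meets the scatterers exactly at its two ends, transversally at both. This is an open condition on the ends. A \emph{path} is a concatenation of chords. A particle at $(x,u)$ follows the chord $[x,x']$ for exactly one value of $w$. Its flight time and its next normal speed are then
\begin{equation}\label{e:chord}
\frac{(x'-x)\cdot n(x)}{u}\quad\text{and}\quad u\,\gamma(x,x'),\qquad\text{where }\ \gamma(x,x')=\frac{(x-x')\cdot n(x')}{(x'-x)\cdot n(x)} .
\end{equation}
The \emph{gain} of a path is the product of its factors $\gamma$. Reversing a path inverts its gain.

\emph{Step 1. Any two boundary points are joined by a path.} By Lemma \ref{l:graze} every boundary point is an end of a chord. So the classes of points joined by paths are open, and the boundary of each scatterer lies in one class. A generic segment between interior points of two scatterers is tangent to no scatterer, and its pieces in $\Gamma$ are chords. Thus there is only one class.

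\emph{Step 2. From every $x\in\partial\Gamma$ some strictly outgoing ray has a tangential first contact.} If not, the first scatterer hit would be locally constant, hence constant, on the open hemisphere of outgoing directions. But a compact convex body does not subtend a hemisphere at an exterior point.

\emph{Step 3. Adjusting the speed.} Let $y=(x,u)$. Let $b_0$ be a contact point given by Step 2, and $[b_0,x_0]$ any chord. Take a $C^1$ curve $b(s)$ in $\partial\Gamma$ with $b(0)=b_0$ and $b'(0)=x-b_0$. The function $(x-b(s))\cdot n(b(s))$ vanishes at $0$, and has positive derivative there because the curvature is positive. So $x,b(s),x_0$ is a path for small $s>0$. Its gain $\gamma_0(s)$ is positive and $C^1$, and tends to $0$ as $s\downarrow0$. The loops $x,b(s),x_0,b(s'),x$ have gain $\gamma_0(s)/\gamma_0(s')$, which takes every positive value. Also $\gamma_0'(s_0)\ne0$ for some $s_0$.

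\emph{Step 4. Adjusting the time.} By \eqref{e:chord}, an excursion $x_*,x',x_*$ started with normal speed $1$ has gain $1$ and duration $2(x'-x_*)\cdot n(x_*)$. The duration has nonzero differential in $x'$ unless $n(x')=\pm n(x_*)$. This excludes only two points on each scatterer, and we fix a chord $[x_*,x']$ with $x'$ not among them.

Now concatenate the loop with $s=s'=s_0$, a second loop, a path from $x$ to $x_*$, and the excursion. Choose the second loop so that the total gain is $1/u$. We get a path $x,x_1,\dots,x_N$ leading from $y$ to $y_*$. At this path the $C^1$ map $(x_1,\dots,x_N)\mapsto(X_N,U_N,S_N)$ is a submersion. Indeed, $x_N$ moves $X_N$ freely, $x_1$ moves $U_N$ without moving $X_N$, and $x_{N-1}$ moves only $S_N$.

Along a chord, $w$ is a local diffeomorphism of the arrival point. So near our path the law of $(X_1,\dots,X_N)$ under $\PP_{\tilde y}$ has a density bounded below, uniformly for $\tilde y$ near $y$. Complete the submersion to a coordinate system, apply the inverse function theorem with $\tilde y$ as a parameter, and integrate out the extra coordinates. This gives the stated bound.
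\end{pf}

\subsection{Existence}\label{s:exist}

A flight longer than $t$ has speed below $\smax/t$. Together with Lemma \ref{l:graze}, this gives, for $y=(x,u)$ and $t>0$,
\begin{equation}\label{e:flight}
\PP_y(\tau_1>t)\le Ct^{-(d-1)}\mathbf 1\{u<\smax/t\},\qquad \PP_y(\tau_2>t)\le Cu^{-1}t^{-d-1}.
\end{equation}

Let $(x',u',w')$ be the position, normal speed and tangential velocity at the end of the flight that starts at $x$ with velocity $un(x)+w$. The involution $(x,u,w)\mapsto(x',u',-w')$ preserves the billiard measure $u\,dx\,du\,dw$. So if $Y_0$ has law $g(x,u)\,u\,dx\,du$, then $Y_1$ has law $\cL g(x,u)\,u\,dx\,du$, where
\begin{equation}\label{e:L}
\cL g(x,u)=\int_{n(x)^\perp}g(x',u')M_{x'}(w')\,dw .
\end{equation}
In particular the chain preserves absolute continuity.

Put $\mu=\EE_m\big[\sum_{k<T}\delta_{Y_k}\big]/\EE_mT$. This probability measure is invariant for the chain, because $Y_T$ and $Y_0$ both have law $m$. It is absolutely continuous and dominates $m/\EE_mT$. Summing the inequality of Lemma \ref{l:drift} up to time $T$ gives
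$(1-\rho_0)\EE_m\sum_{k<T}V(Y_k)\le m(V)+C\EE_mT$, so $\mu(V)<\infty$. By invariance, Lemma \ref{l:graze} and \eqref{e:flight},
\begin{equation}\label{e:mu}
\mu(u\le\epsilon)\le C\epsilon^2,\qquad \PP_\mu(\tau_1>t)\le C(1+t)^{-d-1}.
\end{equation}

Let $J=1/\EE_\mu\tau_1$ and define a probability measure by $\nu(\phi)=J\,\EE_\mu\int_0^{\tau_1}\phi(\Phi_s)\,ds$. It is invariant, since
\[
\nu(\cP^t\phi)-\nu(\phi)=J\,\EE_\mu\Big[\int_{\tau_1}^{\tau_1+t}\phi(\Phi_s)\,ds-\int_0^t\phi(\Phi_s)\,ds\Big]=0 .
\]
Write $d\mu=g_\mu(x,u)\,u\,dx\,du$. Then $\nu$ has a density $f$, equal to
\begin{equation}\label{e:f}
J\,g_\mu(x,u)M_x(w)
\end{equation}
along the flight that leaves $x$ with velocity $un(x)+w$.

We check that $\nu$ is regular. First, $\nu(t<\theta\le t+1)\le J\PP_\mu(\tau_1>t)$, and \eqref{e:mu} applies. Next, $\tau_1\le\smax/U_0$, so Lemma \ref{l:graze} and a dyadic decomposition in $u$, using \eqref{e:mu}, give
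\[
\nu(\hat u\le\epsilon)=J\,\EE_\mu[\tau_1;U_1\le\epsilon]\le C\int\frac1u\min\Big(1,\frac{\epsilon^2}u\Big)d\mu\le C\epsilon^2\log\frac1\epsilon .
\]
Finally, $\int\hat u^{4d+6}d\nu=J\,\EE_\mu[\tau_1U_1^{4d+6}]$ is finite by the Cauchy--Schwarz inequality, since $d+1>2$ and $\mu(V)<\infty$.

\subsection{Slow particles in the steady state}\label{s:slow}

We have no pointwise control of $g_\mu$. The following substitute is enough for part (b).

\begin{lemma}\label{l:trace}
There is $g_0\ge0$ on $\partial\Gamma$, with $0<\int g_0<\infty$, such that
\[
\int_{\partial\Gamma}\int_0^\epsilon|g_\mu(x,u)-g_0(x)|\,u\,du\,dx=o(\epsilon^2).
\]
\end{lemma}

\begin{pf}{Theorem \ref{main}(b)}
Set $h(x)=Jg_0(x)M_x(0)$. A flight with $\epsilon/2<|v|\le\epsilon$ lasts at most $2\smax/\epsilon$. By \eqref{e:f}, this shell contributes to the integral in \eqref{e:profile} at most
\[
\frac{2J\smax}{\epsilon}\int_{\partial\Gamma}\int_0^\epsilon\int_{|w|\le\epsilon}|g_\mu(x,u)M_x(w)-g_0(x)M_x(0)|\,dw\,u\,du\,dx=o(\epsilon^d).
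\]
Summing over dyadic shells proves \eqref{e:profile}. The set $B_t=\{|v|<\sigma/t\}$ lies in $\{|v|\le\smax/t\}$, and integration in $|v|$ shows that $\int_{B_t}h(x^-(z))\,dz=Kt^{-d}$. In boundary coordinates,
\[
K=\frac1{d(d+1)}\int_{\partial\Gamma}h(x)\int_{\omega\cdot n(x)>0}\sigma(x,\omega)^{d+1}\,\omega\cdot n(x)\,d\omega\,dx,
\]
which is positive and finite.
\end{pf}

\begin{pf}{Lemma \ref{l:trace}}
Define $\cL_\epsilon g(x,s)=\cL g(x,\epsilon s)$ for $0<s<1$. By Lemma \ref{l:graze},
\[
\int_{\partial\Gamma}\int_0^1|\cL_\epsilon g|\,s\,ds\,dx\le\epsilon^{-2}\int|g(x,u)|\,\PP_{(x,u)}(U_1\le\epsilon)\,u\,dx\,du\le C\int|g|\,dx\,du .
\]
So the positive operators $\cL_\epsilon:L^1(dx\,du)\to L^1(s\,ds\,dx)$ are uniformly bounded.

Let $g$ be continuous with compact support in $\overline\Omega$. Fix $x$ and $w\ne0$ in \eqref{e:L}. For each scatterer within reach, the values $u>0$ for which $un(x)+w$ points at it form an interval. So the same scatterers lie ahead for all small $u$. By strict convexity, the first contact point with a given scatterer is continuous on the closed set of directions pointing at it. Hence $(x',u',w')$ converges as $u\downarrow0$. Where $g(x',u')\ne0$ we have $|w'|^2=u^2+|w|^2-u'^2\ge|w|^2-C_g$, so the integrand has a fixed Gaussian majorant. Thus $\cL g(x,u)$ converges boundedly, as $u\downarrow0$, to a function $\cL_0g(x)$.

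Such $g$ are dense in $L^1(dx\,du)$. By uniform boundedness, $\cL_\epsilon g$ converges in $L^1(s\,ds\,dx)$ for every $g\in L^1(dx\,du)$, and the limit $\cL_0g$ depends on $x$ alone. Now $\int g_\mu\,dx\,du=\mu(1/u)<\infty$ and $\cL g_\mu=g_\mu$. This proves the estimate, with $g_0=\cL_0g_\mu$.

It remains to show that $g_0\ne0$. Since $\mu\ge cm$, the function $g_\mu$ dominates a continuous compactly supported $g\ge0$ with $g(y_*)>0$. By Step 2 in the proof of Lemma \ref{l:minor}, there is a tangent ray from some $b\in\partial\Gamma$ whose first contact is transversal and occurs at $x_*$. Let $w_0$ be the velocity along this ray that arrives with normal speed $1$. For $(x,u,w)$ near $(b,0,w_0)$, the integrand in \eqref{e:L} is bounded below by a positive constant. So $g_0\ge\cL_0g>0$ almost everywhere near $b$.
\end{pf}

\subsection{Mixing}\label{s:mix}

Let $\pi_t$ be the law of $\Phi_t$ under $\PP_m$. The next proposition says that $\pi_t$ varies at rate $t^{-d-1}$, one order below its distance from $\nu$. This is what lets us isolate the leading term.

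\begin{proposition}\label{p:shift}
$\|\pi_{t+s}-\pi_t\|\le C(1+t)^{-d-1}$ for $t\ge0$ and $0\le s\le1$. Hence, for all $s\ge0$,
\begin{equation}\label{e:shift}
\|\pi_{t+s}-\pi_t\|\le C\min\{(1+s)(1+t)^{-d-1},\ (1+t)^{-d}\}.
\end{equation}
\end{proposition}

We need tail bounds for the regeneration time, which are proved at the end of this subsection.

\begin{lemma}\label{l:tail}
Let $\ell(u)=1+u^2+\log^+(1/u)$. For $y=(x,u)$ and $t>0$,
\begin{align}
\PP_y(S_T>t)&\le Ct^{-(d-1)}\mathbf 1\{u<2\smax/t\}+C(u^{-1}+u^{4d+6})\,t^{-d-1},\label{e:tail}\\
\EE_y[S_T\wedge t]&\le C\ell(u)\log(2+t).\label{e:mean}
\end{align}
\end{lemma}

\begin{pf}{Proposition \ref{p:shift}}
Let $F$ be the law of $S_T$ under $\PP_m$. It is absolutely continuous, and by \eqref{e:tail} its tail satisfies $\bar F(t)\le C(1+t)^{-d-1}$. Let $H=\sum_{k\ge0}F^{*k}$ and $q_t=\PP_m(\Phi_t\in\cdot\,,S_T>t)$. Proposition \ref{p:regen}(i) gives $\pi_t=q_t+\int_{[0,t]}\pi_{t-r}F(dr)$, and hence $\pi_t=\int_{[0,t]}q_{t-r}H(dr)$. In other words, $\pi_t$ is the average of the probability measures $q_r/\bar F(r)$, with $r$ distributed as the age at time $t$ of a renewal process with increments $F$. It therefore suffices to couple two such renewal processes, started at $0$ and at $s$, so that they merge by time $t$ except with probability $C(1+t)^{-d-1}$.

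Let $O_r$ be the overshoot of level $r$ by the renewal process started at $0$. Its tail is $\PP(O_r>t)=\int_{[0,r]}\bar F(r+t-r')H(dr')$, and $H$ gives bounded mass to unit intervals. Since $d\ge2$,
\begin{equation}\label{e:over}
\PP(O_r>t)\le C(1+r)(1+t)^{-d-1},\qquad \sup_r\EE O_r<\infty .
\end{equation}
By Stone's theorem \cite{St}, for $F$ absolutely continuous with finite mean, $H$ is the sum of a finite positive measure and a measure whose density tends to the reciprocal of the mean. Choose $0<b<b'$ with $F((b,b'])>0$, and consider the overshoots produced by an increment in $(b,b']$. We find $r_*$ such that, for all $r\ge r_*$, the law of $O_r$ dominates $c$ times Lebesgue measure on $(0,b)$. Any two such overshoots can thus be made equal with probability at least some fixed $\delta\in(0,1)$.

Set $t_0=0$, $L_0=s$ and $t_{k+1}=t_k+L_k+r_*$. For $k\ge1$, $L_k$ is the larger of the overshoots of $t_k$ by the two processes. At stage $k$ each process has been constructed up to a renewal in $[t_k,t_k+L_k]$. Their overshoots of $t_{k+1}$ are then distributed as $O_r$ and $O_{r'}$ with $r,r'\in[r_*,r_*+L_k]$, and we make them equal with probability at least $\delta$. Let $\kappa\ge1$ be the first stage at which they are equal, and use common increments afterwards. Then $\PP(\kappa>k)\le(1-\delta)^k$, and the processes merge by time $\sum_{k=0}^\kappa(r_*+L_k)$.

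For $k\ge1$ the event $\{\kappa\ge k\}$ is known at stage $k-1$. The two bounds in \eqref{e:over}, used in turn, give
\[
\PP(\kappa\ge k,\ r_*+L_k>t)\le Ct^{-d-1}\,\EE[1+L_{k-1};\kappa\ge k-1]\le Ct^{-d-1}(1-\delta)^k .
\]
The final bound also holds for $k=0$. If the merging time exceeds $t$, then $r_*+L_k>t/(2(k+1)^2)$ for some $k\le\kappa$. This has probability at most $Ct^{-d-1}\sum_k(k+1)^{2d+2}(1-\delta)^k$, as required.
\end{pf}

\begin{pf}{Theorem \ref{main}(a)}
For an initial state $z\in\Omega$, let $Y_0$ be the first collision. It occurs at time $\theta(z)$ with normal speed $\hat u(z)$. Put $R=\theta+S_T$. By Proposition \ref{p:regen}(i),
\begin{equation}\label{e:dec}
\lambda\cP^t=\lambda\cP^t_0+\PP_\lambda(\Phi_t\in\cdot\,,\ \theta\le t<R)+\EE_\lambda[\pi_{t-R};R\le t].
\end{equation}
Since $R<\infty$ almost surely, \eqref{e:shift} and dominated convergence give $\|\lambda\cP^t-\pi_t\|\to0$ for every probability measure $\lambda$. Taking $\lambda=\nu$ shows that $\pi_t\to\nu$. Hence every initial distribution converges to $\nu$, and $\nu$ is the only invariant one. The other assertions were proved in \ref{s:exist}.
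\end{pf}

\begin{pf}{Lemma \ref{l:tail}}
Since $\log V\le C\ell$, Proposition \ref{p:regen}(iii) implies
\begin{equation}\label{e:T}
\EE_yT\le C\ell(u),\qquad\sum_{j\ge0}(j+2)^{2d+2}\,\PP_y(T>j)^{1/3}\le C\ell(u)^{2d+3}.
\end{equation}
By \eqref{e:flight}, $\PP_y(\tau_{k+1}>r\mid\mathcal F_k)\le\min(1,C/r)$. So $\EE_y[\tau_{k+1}\wedge t\mid\mathcal F_k]\le C\log(2+t)$, and summing over $k<T$ gives \eqref{e:mean}.

If $S_T>t$, then $\tau_k>t/(2k^2)$ for some $k\le T$. The case $k=1$ gives the first term of \eqref{e:tail}. For $k=j+2$ we condition on $\mathcal F_j$ and use the second bound in \eqref{e:flight}. These cases together have probability at most
\[
Ct^{-d-1}\sum_{j\ge0}(j+2)^{2d+2}\,\EE_y[U_j^{-1};T>j].
\]
The term $j=0$ of the sum is $C/u$. By Lemma \ref{l:graze} and Jensen's inequality, the numbers $a_j=\EE_yU_j^{-3/2}$ satisfy $a_{j+1}\le C\sqrt{a_j}$. Thus $a_j\le C(1+u^{-3/4})$ for $j\ge1$. H\"older's inequality and \eqref{e:T} now bound the rest of the sum by $C(1+u^{-1/2})\ell(u)^{2d+3}\le C(u^{-1}+u^{4d+6})$.
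\end{pf}

\subsection{The exact rate of mixing}\label{s:rate}

We show that the particles that have collided at least once are distributed almost exactly according to $\pi_t$. This holds for the steady state too, and the expansion follows by subtraction.

\begin{proposition}\label{p:exp}
If $\lambda$ is regular with constant $\Lambda$, then for $t\ge2$,
\[
\|\lambda\cP^t-\lambda\cP_0^t-\lambda(B_t^c)\,\pi_t\|\le C\Lambda\varepsilon_t .
\]
\end{proposition}

\begin{pf}{Proposition \ref{p:exp}}
Regularity implies
\[
\int\big(1+\theta+\hat u^{-1}+\hat u^{4d+6}+\ell(\hat u)\big)\,d\lambda\le C\Lambda .
\]
In particular we may assume that $t$ is large. By \eqref{e:dec}, the norm in question is at most $\EE_\lambda[\chi;\theta\le t]$, where $\chi=\|\pi_{t-R}-\pi_t\|$ if $R\le t$, and $\chi=1$ otherwise. We cover the event $\{\theta\le t\}$ by three cases.

\emph{Case 1: $R\le3t/4$.} By \eqref{e:shift}, $\chi\le Ct^{-d-1}(1+\theta+S_T\wedge t)$. By \eqref{e:mean}, the contribution is at most $C\Lambda t^{-d-1}\log t$.

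\emph{Case 2: $R>3t/4$ and $\theta\le t/2$.} Here $S_T>t/4$. By \eqref{e:tail}, the contribution is at most
\[
Ct^{-(d-1)}\lambda(\hat u<8\smax/t)+C\Lambda t^{-d-1}\le C\Lambda t^{-d-1}\log t .
\]

\emph{Case 3: $t/2<\theta\le t$.} Here $\hat u\le2\smax/t\le1$. The states with $\hat u\le t^{-d}$ have mass at most $C\Lambda t^{-2d}\log t$. For any other state $z$ we have $\ell(\hat u)\le C\log t$. Put $s=t-\theta(z)$. Either $S_T>s/2$ or $t-R\ge s/2$, so \eqref{e:shift}, \eqref{e:mean} and Markov's inequality give
\[
\EE_z\chi\le\PP_z(S_T>s/2)+C(1+s)^{-d}\le\frac{C\log^2t}{1+s}.
\]
Each unit interval of values of $s\in[0,t/2)$ carries $\lambda$-mass at most $C\Lambda t^{-d-1}$. Summing over these intervals gives $C\Lambda t^{-d-1}\log^3t$.
\end{pf}

\begin{pf}{Theorem \ref{main}(c) and (d)}
For $A\subset B_t$ let $A'$ be its image under the injective map $(x,v)\mapsto(x+tv,v)$. Tracing the flight backwards shows that $\Phi_t\in A'$ exactly when $\Phi_0\in A$. Hence $\lambda\cP^t(A')=\lambda(A)$ and $\nu(A')=\nu(A)$. This proves the lower bound in (c).

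Let $\xi$ be a signed measure of total mass zero such that $|\xi|$ is regular with constant $\Lambda$. Then $|\xi|(B_t)\le C\Lambda t^{-d}$. Also $\|\pi_t-\nu\|\le Ct^{-d}$ by \eqref{e:shift}, and $t^{-2d}\le C\varepsilon_t$. Applying Proposition \ref{p:exp} to $\xi^+$ and $\xi^-$ therefore gives
\begin{equation}\label{e:xi}
\xi\cP^t=\xi\cP_0^t-\xi(B_t)\,\nu+O(\Lambda\varepsilon_t).
\end{equation}

Let $\nu_t$ be $\nu$ conditioned on the complement of $B_t'$. Since $\|\nu_t-\nu\|=\nu(B_t)=O(t^{-d})$, we may replace $\nu$ by $\nu_t$ in \eqref{e:xi}. The measure $\xi\cP_0^t-\xi(B_t)\nu_t$ has total mass zero, and its two terms are mutually singular. Its norm is thus $\frac12\big(|\xi|(B_t)+|\xi(B_t)|\big)$. Consequently
\begin{equation}\label{e:norm}
\|\xi\cP^t\|=\max\{\xi^+(B_t),\xi^-(B_t)\}+O(\Lambda\varepsilon_t).
\end{equation}
For $\xi=\lambda-\nu$, equations \eqref{e:xi} and \eqref{e:norm} give (c). For $\xi=(\mathbf 1_A-\nu(A))\nu$ we have $|\xi|\le\nu$, so \eqref{e:norm} gives (d) uniformly in $A$.
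\end{pf}

\begin{pf}{Corollary \ref{cor}}
(i) For $t\ge\theta(z)$ we have $\Delta_t(\delta_z)=\nu(B_t)$.

(ii) The maximum in (d) is at most $\nu(B_t)$, and for $A=B_t$ it equals $\nu(B_t)(1-\nu(B_t))$. Averaging its two entries with weights $\nu(A)$ and $\nu(A^c)$ shows that it is at least $\nu(A)\nu(A^c)\nu(B_t)$.

(iii) We have $\Delta_t(\lambda)=\max_\pm\int_{B_t}(f_0-f)^\pm$. By \eqref{e:profile} and dominated convergence, replacing $f$ by $h(x^-)$ and $f_0$ by $f_0(x,0)$ costs $o(t^{-d})$. Integration in $|v|$ gives the limit. If $\beta$ is constant, \eqref{e:L} shows that $e^{-\beta u^2}$ is fixed by $\cL$. The corresponding invariant density \eqref{e:f} is the spatially uniform Maxwellian, which equals $f$ by uniqueness. This identifies $h$.

(iv) By (c), $\|\cP^t(z,\cdot)-\nu_t\|=O(\varepsilon_t)$. For $t=sN^{1/d}$, the $N$-fold products of these two measures differ by $O(N\varepsilon_t)\to0$. Finally,
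$\|\nu_t^{\otimes N}-\nu^{\otimes N}\|=1-(1-\nu(B_t))^N\to1-e^{-K/s^d}$.
\end{pf}

\end{document}
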